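\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{them}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GExt}{G-Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ch}{\textnormal{Ch}(\mathcal{G})}
\newcommand{\Kac}{K_{G\textnormal{-ac}}}
\newcommand{\Inj}{\mathit{Inj}}

\begin{document}

\title[Injective models with respect to a generator]{Injective models for the derived category with respect to a generator}
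\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a generator of a Grothendieck category $\cG$. When $G$ is a direct sum of finitely presented objects, Gillespie gave the $G$-derived category $\cD(G)$ a cofibrantly generated injective model structure and placed it in two recollements. We show, for arbitrary $\cG$ and $G$, that this model structure exists if and only if $G$ is pure-projective, and that both recollements then hold. In a locally finitely presentable category, and in many others, much less already forces $G$ to be pure-projective: it is enough to have enough $G$-injectives, or a right adjoint to $K(\cG)\to\cD(G)$. The main step shows that an object is pure-projective as soon as a single object detects all of its extensions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Homological algebra relative to a generator always has a projective side. Our purpose is to decide when it has an injective side. Let $\cG$ be a Grothendieck category with a generator $G=\oplus G_i$. A short exact sequence is \emph{$G$-exact} if $\Hom(G,-)$ keeps it exact, and a complex $X$ is \emph{$G$-acyclic} if $\Hom(G,X)$ is exact. The \emph{$G$-derived category} $\cD(G)$ is the quotient of the homotopy category $K(\cG)$ by the subcategory $\Kac(\cG)$ of $G$-acyclic complexes. It has a projective model structure for every choice of $G$; see \cite{gillespie} and \cite{christensen-hovey}.

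Under the assumption that each $G_i$ is finitely presented, Gillespie proves three more things in \cite[Corollary~5.12, Theorems~6.3 and~6.4]{gillespie}. First, $\Ch$ carries a cofibrantly generated \emph{$G$-injective model structure}. By this name we mean a model structure whose cofibrations are the degreewise $G$-monomorphisms and whose weak equivalences are the \emph{$G$-homology isomorphisms}, the maps that $\Hom(G,-)$ sends to homology isomorphisms. Second and third, the sequences
\begin{gather}
\Kac(\cG)\longrightarrow K(\cG)\longrightarrow\cD(G),\tag{V}\\
\Kac(\Inj)\longrightarrow K_G(\Inj)\longrightarrow\cD(G)\tag{K}
\end{gather}
are recollements. Here $K_G(\Inj)$ is the homotopy category of complexes of $G$-injective objects, and $\Kac(\Inj)$ consists of the $G$-acyclic ones. We call (V) the \emph{Verdier recollement} and (K) \emph{Krause's recollement}. For other generators, including several of the examples in \cite{gillespie}, the existence of these structures is left open there.

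Call an object $M$ \textbf{pure-projective} if every map from $M$ to a direct limit $\varinjlim X_i$ lifts along $\oplus X_i\to\varinjlim X_i$. In a locally finitely presentable category these are the summands of direct sums of finitely presented objects, as usual. Our first result has no hypothesis on $\cG$ or $G$.

\begin{them}[Injective models for $G$-derived categories]\label{them-1}
The following are equivalent for a generator $G$ of a Grothendieck category $\cG$.
\begin{enumerate}
\item $G$ is pure-projective.
\item Direct limits of $G$-exact sequences are $G$-exact.
\item The $G$-injective model structure exists and is cofibrantly generated.
\end{enumerate}
When they hold, there are enough $G$-injectives, and \textnormal{(V)} and \textnormal{(K)} are recollements.
\end{them}

\begin{proof}
See Proposition~\ref{prop-limits} and Theorems~\ref{them-model}, \ref{them-recollements} and~\ref{them-cofgen}.
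\end{proof}

One may still hope for enough $G$-injectives, or for the Verdier recollement, in the absence of cofibrant generation. The next theorem rules this out. To state it, say that a subobject $N\subseteq M$ is \textbf{finite in $\boldsymbol M$}, and write $N\ll M$, if whenever $M$ is a directed union of subobjects, one of them contains $N$. Say that $M$ is \textbf{continuous} if it is the sum of the subobjects that are finite in it. Every object of a locally finitely generated category is continuous, and so is every sheaf of modules on a locally compact Hausdorff space. (Continuity of all objects is Roos's form of the axiom AB6 \cite{roos}.) We use \emph{countably presented} to mean $\aleph_1$-presentable. Finally, an object $E$ \textbf{detects the extensions of $\boldsymbol M$} if for every $A$ and every nonzero $\xi\in\Ext^1(M,A)$ there is a map $f\colon A\to E$ with $f_*\xi\neq0$.

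\begin{them}[Enough injectives and the Verdier recollement]\label{them-2}
Suppose that each $G_i$ is continuous or countably presented. This holds for every generator if $\cG$ is locally finitely presentable. Then the conditions of Theorem~\ref{them-1} are also equivalent to each of the following.
\begin{enumerate}
\setcounter{enumi}{3}
\item The $G$-injective model structure exists.
\item There are enough $G$-injectives.
\item $K(\cG)\to\cD(G)$ has a right adjoint; equivalently, \textnormal{(V)} is a recollement.
\item Some object detects the extensions of $G$.
\end{enumerate}
Under the axiom of constructibility, \textnormal{(1)--(5)} are equivalent for all $\cG$ and $G$.
\end{them}

\begin{proof}
See Subsection~\ref{subsec-proofs} and Theorem~\ref{them-L}.
\end{proof}

The implication (7)$\Rightarrow$(1) comes from a statement about single objects.

\begin{them}[Detection of extensions]\label{them-3}
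Let $M$ be a continuous or countably presented object of a Grothendieck category. If some object detects the extensions of $M$, then $M$ is pure-projective.
\end{them}

\begin{proof}
See Subsection~\ref{subsec-proofs}.
\end{proof}

Except for the last sentence of Theorem~\ref{them-2}, everything is proved in ZFC. One case remains open. We do not know whether, in ZFC, conditions (4)--(7) imply (1) when some $G_i$ is neither continuous nor countably presented.

The construction of the model structure from condition (2) is the routine part of this work. It follows \cite{gillespie} and uses the methods of \cite{hovey}; see \cite{stovicek-exact} and \cite{ego} for related constructions. What is new is the converse. The closest earlier result that we know is due to Cort\'es-Izurdiaga and \v Saroch \cite{cortes-saroch}, following \cite{saroch-trlifaj}. They prove that for an uncountable regular $\lambda$, a ring with enough $\lambda$-pure-injective modules is pure semisimple. This is (5)$\Rightarrow$(1) for one particular family of generators. Theorem~\ref{them-3} is also related to \v Saroch's theorem \cite{saroch} that the codomain of a right almost split map is finitely presented.

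We borrow several techniques. The tree objects and the cardinal count in Sections~\ref{sec-trees} and~\ref{sec-detect} adapt those of \cite{saroch}, which build on \cite{slavik-trlifaj}. The pairing of branches is a simple form of Shelah's black box, and the Appendix follows the pattern of the classical diamond constructions; see \cite{eklof-mekler} for both. Theorem~\ref{them-cofgen} is in the spirit of the non-deconstructibility results of \cite{herbera-trlifaj}. A black box alone only writes the identity of $M$ as an \emph{iterated} infinite sum of compact maps. The remaining ingredient is Theorem~\ref{them-collapse}, which shows by a Kaplansky style d\'evissage \cite{kaplansky} that this is enough.

Section~\ref{sec-examples} applies the three theorems to examples, and the proofs begin in Section~\ref{sec-pure}.

\section{Examples}\label{sec-examples}

We first settle three examples from \cite[Section~2]{gillespie}. Then we give a generator covered by Theorem~\ref{them-1} but not by \cite{gillespie}, and an application of Theorem~\ref{them-3}.

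\subsection{$\boldsymbol\lambda$-pure derived categories.}
Let $\cG$ be locally finitely presentable, let $\lambda$ be an uncountable regular cardinal, and let $G$ be the direct sum of representatives of all $\lambda$-presentable objects. Then $\cD(G)$ is the $\lambda$-pure derived category. By Theorem~\ref{them-2}, it has an injective model, or fits into the Verdier recollement, if and only if every $\lambda$-presentable object is pure-projective. For modules this says that the ring is pure semisimple. So we recover the result of \cite{cortes-saroch} quoted above, and we see that over any other ring $K(\cG)\to\cD(G)$ has no right adjoint.

\subsection{Inj-acyclic complexes.}\label{subsec-inj}
Let $R$ be left Noetherian and let $G$ be the direct sum of $R$ and the indecomposable injective modules. A pure-projective module $M$ with local endomorphism ring is finitely presented. Indeed some endomorphism $r$ factors through a finitely presented module and fixes a nonzero element. Then $1-r$ is not invertible, so $r$ is. Therefore conditions (1)--(7) hold exactly when every indecomposable injective is finitely generated. They all fail for $R=\mathbb Z$.

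\subsection{Sheaves of modules.}
Let $(X,\cO)$ be a ringed space and let $G=\oplus_U\cO_U$, where $\cO_U$ is the extension by zero of $\cO|_U$. The $G$-exact sequences are those that are exact as presheaves. If $X$ is locally compact Hausdorff then $\cO_U$ is continuous, because $\cO_V\ll\cO_U$ whenever $V$ has compact closure in $U$. Continuity passes to direct sums and quotients, so all sheaves are continuous. If $X$ is second countable then $\cO_U$ is countably presented. In both cases Theorem~\ref{them-2} applies.

For instance, take the constant sheaf $\cO=\mathbb Z$ on $\mathbb R$. It is the union of the $\cO_{(-n,n)}$, whose direct sum has no nonzero global section. So $\cO$ is not pure-projective, and conditions (1)--(7) all fail.

\subsection{A generator that is not equivalent to a finitely presented family.}
Now let $\cO$ be the sheaf of smooth functions on $\mathbb R$, and let $G=\cO\oplus\cO/x\cO$. Bump functions show that $G$ is a generator. A section of $\varinjlim X_i$ lifts locally to $\oplus X_i$, and a section killed by $x$ has local lifts killed by $x$. Gluing with a partition of unity shows that $G$ is pure-projective. It is not projective, since $\cO\to\cO/x\cO$ does not split. A finitely presented $G$-projective sheaf has compact support and is a summand of some $G^n$. It is thus locally free away from $0$, and so vanishes away from $0$. Hence no generating set of finitely presented objects defines the same exact sequences as $G$. Theorem~\ref{them-1} nevertheless gives the injective model and both recollements.

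\subsection{Almost split sequences.}
If $0\to E\to B\to C\to0$ is an almost split sequence of modules, then every nonsplit extension of $C$ pushes out to it. So $E$ detects the extensions of $C$. By Theorem~\ref{them-3} and Subsection~\ref{subsec-inj}, $C$ is finitely presented. This is \v Saroch's theorem \cite{saroch} in the case of almost split sequences. Theorem~\ref{them-3} needs no condition on the endomorphism ring. In a locally finitely presentable category its converse holds too: add finitely presented generators to a pure-projective $M$ and use (1)$\Rightarrow$(7).

\section{Pure-projective generators}\label{sec-pure}

From now on $\cG$ is a Grothendieck category with a generator $G$, and $\Ext^1$ is the ordinary Yoneda group. The $G$-exact sequences form an exact structure \cite[Section~3]{gillespie}. We speak of $G$-monomorphisms, $G$-epimorphisms, $G$-subobjects $A\subseteq_GB$ and $G$-injective objects with respect to it. Complexes get the degreewise structure, whose extension groups we write as $\GExt^1$. The complexes $S^n(A)$ and $D^n(A)$ are the usual spheres and disks, with $\Hom(D^n(A),X)=\Hom(A,X_n)$.

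We use the following facts freely; see \cite[Propositions~3.3 and~3.6]{gillespie} and \cite[Proposition~7.6]{buhler}. The $G$-monomorphisms are closed under pushouts, compositions and retracts. If $gf$ is a $G$-monomorphism then so is $f$. The dual statements hold for $G$-epimorphisms. If $A\subseteq_GC$ and $B/A\subseteq_GC/A$, then $B\subseteq_GC$. Finally, by the long exact sequence, a $G$-monomorphism induces an injection on $\Ext^1(G,-)$.

\begin{setup}\label{setup}
Fix a regular cardinal $\lambda$ such that $G$ is $\lambda$-presentable. Then $\cG$ and $\Ch$ are locally $\lambda$-presentable, and the complexes $S^n(G)$ and $D^n(G)$ are $\lambda$-presentable. In either category we have the following.
\begin{enumerate}
\item There are arbitrarily large regular $\gamma$ such that every map from a $\gamma$-presentable object to an object $X$ factors through a $\gamma$-presentable $\lambda$-pure subobject of $X$ \cite[Theorem~2.33]{adamek-rosicky}.
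\item If $Y\subseteq X$ is $\lambda$-pure, then every map from a $\lambda$-presentable object to $X/Y$ lifts to $X$ \cite[Proposition~A.1]{gillespie}. In particular $Y\subseteq_GX$.
\end{enumerate}
\end{setup}

Direct sums and summands of pure-projective objects are clearly pure-projective.

\begin{proposition}\label{prop-limits}
$G$ is pure-projective if and only if direct limits of $G$-exact sequences are $G$-exact.
\end{proposition}

\begin{proof}
The map $\oplus X_i\to\varinjlim X_i$ is the direct limit of the split epimorphisms $\oplus_{i\leq j}X_i\to X_j$. This proves the ``if'' part.

Conversely, let $G$ be pure-projective and let $B_i\to C_i$ be a direct system of $G$-epimorphisms. A map $G\to\varinjlim C_i$ lifts to some $g\colon G\to\oplus C_i$, and it suffices to lift $g$ to $\oplus B_i$. Lift each component of $g$ to a map $h_i\colon G\to B_i$. For a finite set $F$ of indices put $G_F=g^{-1}(\oplus_{i\in F}C_i)$. The $h_i$ with $i\in F$ give a lift of $g|_{G_F}$. So the composite $\oplus_FG_F\to G\to\oplus C_i$ lifts to $\oplus B_i$. But $G$ is the directed union of the $G_F$, so $\oplus_FG_F\to G$ has a section.
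\end{proof}

By a \textbf{$\boldsymbol\mu$-chain} we mean a direct system indexed by an infinite regular cardinal $\mu$. An infinite directed set $I$ is the union of a $\mu$-chain of directed subsets $I_\alpha$ of smaller cardinality, for some $\mu$ \cite[Lemma~1.6]{adamek-rosicky}. Thus a direct limit over $I$ is the direct limit of the $\mu$-chain of the direct limits over the $I_\alpha$.

\begin{lemma}\label{lemma-chains}
Suppose that direct sums of $G$-exact sequences are $G$-exact, and that $\oplus X_\alpha\to\varinjlim X_\alpha$ is a $G$-epimorphism for every $\mu$ and every $\mu$-chain. Then $G$ is pure-projective.
\end{lemma}

\begin{proof}
We show by induction on $|I|$ that $\oplus_IX_i\to\varinjlim_IX_i$ is a $G$-epimorphism. It splits if $I$ is finite. Otherwise both maps in
\[
\oplus_\alpha\oplus_{I_\alpha}X_i\longrightarrow\oplus_\alpha\varinjlim\nolimits_{I_\alpha}X_i\longrightarrow\varinjlim\nolimits_IX_i
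\]
are $G$-epimorphisms, and their composite factors through $\oplus_IX_i$.
\end{proof}

\section{The injective model and the recollements}\label{sec-model}

In this section $G$ is pure-projective. Let $\cW$ be the class of $G$-acyclic complexes. It is thick with respect to degreewise $G$-exact sequences, and it contains the contractible complexes \cite[Lemma~4.4]{gillespie}. A \emph{transfinite $G$-extension} of a class $\cS$ is the union of a continuous well-ordered chain that starts at $0$ and whose successive inclusions are $G$-monomorphisms with cokernels in $\cS$.

\subsection{Cotorsion pairs.}
A complex is $G$-acyclic exactly when all the sequences $0\to Z_nX\to X_n\to Z_{n-1}X\to0$ are $G$-exact. So Proposition~\ref{prop-limits} shows that $\cW$ is closed under direct limits, and hence under transfinite $G$-extensions. It also shows, by transfinite induction, that transfinite compositions of $G$-monomorphisms are $G$-monomorphisms. This last property is the hypothesis of \cite[Theorem~6.5]{hovey}, and it is the only consequence of finite presentation used in the proof of \cite[Proposition~5.4]{gillespie}. Those results therefore give the following, with orthogonals taken for $\GExt^1$.

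\begin{proposition}\label{prop-hovey}
Let $\cS$ be a set of complexes containing every $D^n(G)$. Then $({}^\perp(\cS^\perp),\cS^\perp)$ is a complete cotorsion pair. Its left class consists of the retracts of transfinite $G$-extensions of $\cS$. The degreewise $G$-epimorphisms with kernel in $\cS^\perp$ are the maps having the right lifting property for a certain set of maps.
\end{proposition}

Choose $\gamma\geq\lambda$ as in Setup~\ref{setup} for $\Ch$, and let $\cS$ be a set of representatives of the $\gamma$-presentable complexes.

\begin{lemma}\label{lemma-filter}
Every complex is a transfinite $G$-extension of $\cS$. Every complex in $\cW$ is a transfinite $G$-extension of $\cS\cap\cW$.
\end{lemma}

\begin{proof}
A nonzero complex $X$ receives a nonzero map from some $D^n(G)$. So it has a nonzero $\lambda$-pure subcomplex $Y$ in $\cS$. Maps from the $D^n(G)$ to $X/Y$ lift to $X$, so $Y\subseteq_GX$ in each degree. Maps from the $S^n(G)$ lift as well, so cycles of $\Hom(G,X/Y)$ lift to cycles of $\Hom(G,X)$. If $X\in\cW$ it follows that $X/Y\in\cW$, and then $Y\in\cW$.

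Now build a continuous chain of $G$-subcomplexes $X^\beta\subseteq_GX$, obtaining $X^{\beta+1}/X^\beta$ by applying the above to $X/X^\beta$. At limit ordinals the union is again a $G$-subcomplex, by Proposition~\ref{prop-limits}. If $X\in\cW$ then every $X/X^\beta$ is in $\cW$, since $\cW$ is closed under direct limits. The chain is strictly increasing, so it reaches $X$.
\end{proof}

\begin{theorem}\label{them-model}
If $G$ is pure-projective, then there are enough $G$-injectives, and the $G$-injective model structure exists and is cofibrantly generated.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop-hovey} and Lemma~\ref{lemma-filter}, the set $\cS$ gives a complete cotorsion pair whose left class contains every complex. Its right class $\cS^\perp$ consists of the injectives of the exact category of complexes. Testing against disks shows that these have $G$-injective components. So there are enough $G$-injectives. In the same way $\cS\cap\cW$ gives a complete cotorsion pair $(\cW,\cI)$.

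We check that $\cW\cap\cI=\cS^\perp$. A complex in $\cS^\perp$ lies in $\cI$. It is a summand of the cone of its identity, so it also lies in $\cW$. Conversely, embed $X\in\cW\cap\cI$ as a $G$-subcomplex of some $Y\in\cS^\perp$. Then $Y/X\in\cW$ by thickness, so the embedding splits.

Hovey's correspondence \cite[Theorem~2.2]{hovey} now gives a model structure. Its (trivial) cofibrations are the degreewise $G$-monomorphisms (with cokernel in $\cW$). Its (trivial) fibrations are the degreewise $G$-epimorphisms with kernel in $\cI$ (in $\cW\cap\cI$). It is cofibrantly generated by the last part of Proposition~\ref{prop-hovey}. Factor any map $f$ as a trivial cofibration followed by a fibration $p$. Then $f$ is a weak equivalence if and only if $\ker p\in\cW$. By the long exact homology sequence, this happens if and only if $f$ is a $G$-homology isomorphism.
\end{proof}

\subsection{The recollements.}
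Let $\cU$ be a thick subcategory of a triangulated category $\cT$. The inclusion has a right adjoint if and only if $\cT\to\cT/\cU$ has one. This happens if and only if every $X$ admits a map $X\to Y$ whose cone is in $\cU$ and with $\Hom_\cT(\cU,Y)=0$. The dual statement holds for left adjoints, and $\cU\to\cT\to\cT/\cU$ is a recollement exactly when both adjoints exist \cite[Sections~4.9 and~4.13]{krause}. Also $\Hom_{K(\cG)}(\Sigma^{-1}X,Y)$ is the subgroup of degreewise split extensions in $\GExt^1(X,Y)$. In particular, \cite[Theorem~4.6]{gillespie} supplies the left adjoints in (V) for every generator.

\begin{theorem}\label{them-recollements}
If $G$ is pure-projective, then \textnormal{(V)} and \textnormal{(K)} are recollements.
\end{theorem}

\begin{proof}
By completeness of $(\cW,\cI)$, every complex $X$ has a $G$-homology isomorphism $X\to Y$ with $Y\in\cI$, and $\Hom_{K(\cG)}(\cW,Y)=0$. This gives the right adjoints in (V).

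The class $\cW$ contains all disks, and $\GExt^1(D^n(A),Y)\cong\GExt^1(A,Y_n)$ by \cite[Lemma~4.2]{gillespie}. So the complexes in $\cI$ have $G$-injective components. The same maps $X\to Y$ therefore give the right adjoints in (K). They also identify both $K_G(\Inj)/\Kac(\Inj)$ and $\cD(G)$ with the homotopy category of $\cI$.

For the left adjoints in (K), apply Proposition~\ref{prop-hovey} to the set of all $S^n(G)$ and all $D^n(Z_0)$ with $Z\in\cS$. By Lemma~\ref{lemma-filter}, every object of $\cG$ is a transfinite $G$-extension of such components $Z_0$. Moreover $\GExt^1(S^n(G),Y)\cong H_{n-1}\Hom(G,Y)$. So the right class $\mathcal F$ consists of the $G$-acyclic complexes of $G$-injectives. Given a complex $X$ of $G$-injectives, choose a degreewise $G$-exact sequence $0\to X\to F\to C\to0$ with $F\in\mathcal F$ and $C\in{}^\perp\mathcal F$. It splits degreewise, so it gives a triangle $\Sigma^{-1}C\to X\to F\to C$ in $K_G(\Inj)$. Since $\Hom_{K(\cG)}(\Sigma^{-1}C,\mathcal F)=0$, we are done.
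\end{proof}

\section{The tree of a chain}\label{sec-trees}

We now drop the assumption on $G$ and turn to the converse implications. All of them use the following construction, a variant of the one in \cite[Section~3]{saroch}.

\subsection{The construction.}\label{subsec-tree}
Let $(X_\alpha,f_{\alpha\beta}\colon X_\beta\to X_\alpha)$ be a $\mu$-chain with direct limit $X$. Put $P=\oplus_{\alpha<\mu}X_\alpha$, with injections $e_\alpha$, and let $\xi\in\Ext^1(X,K)$ be the class of
\[
0\longrightarrow K\longrightarrow P\longrightarrow X\longrightarrow0.
\]
A map $g\colon M\to X$ lifts to $P$ if and only if $g^*\xi=0$. Since direct limits are exact, $K$ is the increasing union of the subobjects $K_\alpha=\ker(\oplus_{\beta\leq\alpha}X_\beta\to X_\alpha)$. There is a retraction $q_\alpha$ of $P$ onto $K_\alpha$, given by $q_\alpha e_\beta=e_\beta-e_\alpha f_{\alpha\beta}$ for $\beta\leq\alpha$ and $q_\alpha e_\beta=0$ for $\beta>\alpha$.

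Fix an infinite cardinal $\chi$. A \textbf{node} is a sequence $s$ in $\chi$ of length $|s|<\mu$, and a \textbf{branch} is a sequence in $\chi$ of length $\mu$. Write $d(s,t)$ for the length of the longest common initial segment of two sequences. Let $D$ be the colimit of the objects $K_{|s|}$ over the tree of nodes, with structure maps $\iota_s\colon K_{|s|}\to D$. So a map out of $D$ is a family of maps on the $K_{|s|}$, each extending those attached to the initial segments of $s$. For a branch $\eta$, the maps $\iota_{\eta|\alpha}$ define $\iota_\eta\colon K\to D$. We put $\xi_\eta=(\iota_\eta)_*\xi\in\Ext^1(X,D)$.

\begin{lemma}\label{lemma-retractions}
For each branch $\eta$ there is a map $p_\eta\colon D\to K$ with $p_\eta\iota_s=q_{d(s,\eta)}|_{K_{|s|}}$ for all nodes $s$. It satisfies $p_\eta\iota_\eta=1$, and $p_\eta\iota_\nu=q_{d(\nu,\eta)}|_K$ for branches $\nu\neq\eta$. Consequently $(p_\eta)_*\xi_\eta=\xi$, and $(p_\eta)_*\xi_\nu=0$ for $\nu\neq\eta$.
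\end{lemma}

\begin{proof}
Let $s$ be an initial segment of a node $t$. If $s$ is an initial segment of $\eta$, then $q_{d(s,\eta)}$ and $q_{d(t,\eta)}$ are both the identity on $K_{|s|}$. Otherwise $d(s,\eta)=d(t,\eta)$. So the given maps are compatible and define $p_\eta$. The formulas for branches follow by restricting to each $K_\alpha$. Finally, a map $K\to K$ that extends to a map $P\to K$ sends $\xi$ to $0$.
\end{proof}

Let $T$ be the set of branches and let $L$ be the pushout of $P^{(T)}\leftarrow K^{(T)}\to D$. It comes with maps $\ell_\nu\colon P\to L$ for $\nu\in T$, and $L=\sum_\nu\ell_\nu(P)$. The restriction of $\ell_\nu$ to $K_\alpha$ depends only on $\nu|\alpha$. By Lemma~\ref{lemma-retractions}, $p_\eta$ induces a map $\tilde p_\eta\colon L\to P$ with $\tilde p_\eta\ell_\eta=1$ and $\tilde p_\eta\ell_\nu(P)\subseteq K$ for $\nu\neq\eta$.

\subsection{Cofibrant generation.}
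We need the Hill lemma in the form of \cite[Theorem~2.1]{stovicek-hill}. Let $\cG$ be locally $\kappa$-presentable and let $(M_\beta)_{\beta\leq\sigma}$ be a continuous chain from $0$ to $M$ with $\kappa$-presentable successive quotients. Then there are a complete sublattice $\mathcal L$ of the power set of $\sigma$ and a complete lattice homomorphism $H$ from $\mathcal L$ to the subobjects of $M$, with two properties. Each $\beta\leq\sigma$ lies in $\mathcal L$, with $H(\beta)=M_\beta$. Each $\kappa$-generated subobject of $M$ is contained in a $\kappa$-presentable $H(S)$.

\begin{theorem}\label{them-cofgen}
If the degreewise $G$-monomorphisms are the cofibrations of a cofibrantly generated model structure on $\Ch$, then $G$ is pure-projective.
\end{theorem}

\begin{proof}
Cofibrations are closed under direct sums and transfinite compositions, so the same holds for $G$-monomorphisms in $\cG$. By Lemma~\ref{lemma-chains} it suffices to show that $K\subseteq_GP$ for every $\mu$-chain.

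Let $\cS$ be the set of degree zero components of the cokernels of the generating cofibrations. Choose a regular $\kappa$ such that $G$, $P$ and all objects of $\cS$ are $\kappa$-presentable, and form $L$ with $\chi=\kappa$. The complex $S^0(L)$ is cofibrant, hence a retract of a cell complex. So there are maps $i\colon L\to M$ and $r\colon M\to L$ with $ri=1$, where $M$ is a transfinite $G$-extension $(M_\beta)_{\beta\leq\sigma}$ of $\cS$. Apply the Hill lemma to this chain.

Every $H(S)$ is a $G$-subobject of $M$. To see this, consider the continuous chain $H(S\cup\beta)=H(S)+M_\beta$ from $H(S)$ to $M$. If $\beta\in S$, its step at $\beta$ is the identity. If $\beta\notin S$, then $H(S\cup\beta)\cap M_{\beta+1}=M_\beta$, so the step is a pushout of $M_\beta\to M_{\beta+1}$.

We define a branch $\eta$ by recursion. Given $\eta|\alpha$, the $\kappa$-generated subobject $i\ell_\eta(K_\alpha)$ is already determined. Choose a $\kappa$-presentable $H(S_\alpha)$ containing it. Then choose a set $T_\alpha$ of fewer than $\kappa$ branches with $rH(S_\alpha)\subseteq\sum_{\nu\in T_\alpha}\ell_\nu(P)$. Let $\eta(\alpha)$ be different from $\nu(\alpha)$ for all $\nu\in T_\alpha$.

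Put $S=\bigcup_\alpha S_\alpha$. The map $i\ell_\eta\colon P\to M$ sends $K$ into $H(S)$. The map $\tilde p_\eta r\colon M\to P$ sends $H(S)$ into $K$, because $\eta$ belongs to no $T_\alpha$. Their composite is $1_P$. Thus $K\subseteq P$ is a retract of the $G$-monomorphism $H(S)\subseteq M$.
\end{proof}

\section{Detecting extensions}\label{sec-detect}

Here we show that conditions (4), (5) and (6) each imply (7). We then apply the trees of Section~\ref{sec-trees} to an object whose extensions are detected.

\subsection{Effacements.}
Following Grothendieck \cite{grothendieck}, an \textbf{effacement} of $A$ is a $G$-monomorphism $A\to A'$ that extends along every $G$-monomorphism $A\to B$. Any $G$-monomorphism into a $G$-injective object is an effacement.

\begin{lemma}\label{lemma-effacement}
If $K(\cG)\to\cD(G)$ has a right adjoint, then every object has an effacement.
\end{lemma}

\begin{proof}
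Choose a $G$-homology isomorphism $u\colon S^0(A)\to Y$ such that every map from a $G$-acyclic complex to $Y$ is null homotopic. The cone of $u$ is $G$-acyclic, hence exact. So $u$ induces an exact sequence
\[
0\longrightarrow A\xrightarrow{\ e\ }Y_0/B_0Y\longrightarrow Z_{-1}Y\longrightarrow0.
\]
It is $G$-exact because $H_{-1}\Hom(G,Y)=0$. Now let $0\to A\to B\to C\to0$ be $G$-exact, and let $X$ be the complex $B\to C$ in degrees $0$ and $-1$. Then $S^0(A)\to X$ is a $G$-homology isomorphism, so $u$ factors through it up to homotopy. The homotopy changes $u_0$ by a map into $B_0Y$. Hence $e$ extends to $B$.
\end{proof}

\begin{proposition}\label{prop-detect}
If every object has an effacement, then some object detects the extensions of $G$.
\end{proposition}

\begin{proof}
Up to isomorphism, the subobjects of $\lambda$-generated objects form a set. Choose $\gamma$ as in Setup~\ref{setup} so that all of them are $\gamma$-presentable. For each $S$ in a set of representatives of the $\gamma$-presentable objects, choose an effacement $e_S\colon S\to S'$. Put $E=\oplus S'$.

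Let $\zeta\neq0$ be the class of $0\to A\to B\to G\to0$. Since $B$ is the $\lambda$-directed union of its $\lambda$-generated subobjects, one of them, say $B_1$, maps onto $G$. So $\zeta$ comes from $\Ext^1(G,A\cap B_1)$. By Setup~\ref{setup}, $A\cap B_1\to A$ factors through a $G$-monomorphism $i\colon S\to A$ with $S$ $\gamma$-presentable. Thus $\zeta=i_*\zeta'$ with $\zeta'\neq0$. Write $e_S=fi$. Then $f_*\zeta=(e_S)_*\zeta'\neq0$, because $e_S$ is a $G$-monomorphism. As $S'$ is a summand of $E$, this proves the claim.
\end{proof}

\subsection{A black box.}
We keep the notation of Subsection~\ref{subsec-tree}. Write $\nabla\colon Y^{(J)}\to Y$ for the codiagonal, and recall that $\Ext^1(Y^{(J)},-)=\Ext^1(Y,-)^J$.

\begin{definition}
A \textbf{black box for $\boldsymbol E$} is a family of pairs of branches $(\eta_j,\nu_j)_{j\in J}$, with all the branches distinct, such that for every $\phi\colon D\to E$ there is a $j$ with $\phi\iota_{\eta_j}=\phi\iota_{\nu_j}$. Its \textbf{class} is the element $\vartheta\in\Ext^1(X^{(J)},D)$ with components $\xi_{\eta_j}-\xi_{\nu_j}$.
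\end{definition}

\begin{lemma}\label{lemma-bb-exists}
For every $\mu$-chain and every $E$, a black box for $E$ exists for some $\chi$.
\end{lemma}

\begin{proof}
Let $\chi$ be a strong limit cardinal of cofinality $\mu$, larger than $\mu$ and $|\Hom(K,E)|$. There are $\chi^{<\mu}=\chi$ nodes and $\chi^\mu=2^\chi$ branches. Each $K_\alpha$ is a summand of $K$, so $|\Hom(D,E)|\leq\chi^\chi=2^\chi$. We may therefore choose pairwise disjoint sets $T_\phi$ of $2^\chi$ branches each, indexed by $\phi\in\Hom(D,E)$. The function $\eta\mapsto\phi\iota_\eta$ takes at most $\chi$ values, so it agrees on two distinct members $\eta_\phi,\nu_\phi$ of $T_\phi$.
\end{proof}

\begin{lemma}\label{lemma-bb}
Suppose that $E$ detects the extensions of $M$, and let $\vartheta$ be the class of a black box for $E$. Then every $g\colon M\to X$ can be written as $g=\nabla u$, where $u\colon M\to X^{(J)}$ satisfies $u^*\vartheta=0$. Each component of $u$ lifts to $P$.
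\end{lemma}

\begin{proof}
Represent $\vartheta$ by $0\to D\to B\xrightarrow{\pi}X^{(J)}\to0$, and put $\epsilon=\nabla\pi\colon B\to X$. This is an epimorphism, since $J$ is nonempty.

We claim that $\epsilon^*$ is injective on $\Ext^1(X,E)$. Suppose $\epsilon^*\zeta=0$. Then $\nabla^*\zeta$ is killed by $\pi^*$, so $\nabla^*\zeta=\phi_*\vartheta$ for some $\phi\colon D\to E$. Comparing components gives $\zeta=(\phi\iota_{\eta_j}-\phi\iota_{\nu_j})_*\xi$ for every $j$. For a suitable $j$ this is $0$.

Let $A=\ker\epsilon$ and let $\zeta\in\Ext^1(X,A)$ be the class of $0\to A\to B\to X\to0$. For every $f\colon A\to E$ we have $\epsilon^*f_*\zeta=0$, so $f_*\zeta=0$ by the claim, and so $f_*g^*\zeta=0$. Since $E$ detects the extensions of $M$, we get $g^*\zeta=0$. Thus $g=\epsilon h$ for some $h$, and we take $u=\pi h$.

By Lemma~\ref{lemma-retractions}, $(p_{\eta_j})_*\vartheta$ is the pullback of $\xi$ along the $j$th projection $X^{(J)}\to X$. So the $j$th component of $u$ satisfies $u_j^*\xi=(p_{\eta_j})_*u^*\vartheta=0$.
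\end{proof}

\begin{proposition}\label{prop-countable}
If $M$ is countably presented and some $E$ detects its extensions, then $M$ is pure-projective.
\end{proposition}

\begin{proof}
A direct limit is the $\aleph_1$-directed limit of the direct limits of its countable directed subsystems. So it suffices to lift a map $g\colon M\to X$ to $P$ when $\mu=\omega$. Take $u$ from Lemmas~\ref{lemma-bb-exists} and~\ref{lemma-bb}. It factors through $X^{(J_0)}$ for some countable $J_0\subseteq J$. Number the elements of $J_0$ as $0,1,2,\dots$. Choose integers $n_k\geq k$ such that $n_k\geq d(\eta_k,\zeta)$ for every branch $\zeta\neq\eta_k$ among $\eta_0,\nu_0,\dots,\eta_k,\nu_k$. Define
\[
p=\sum_k(1-q_{n_k})\,p_{\eta_k}\colon D\longrightarrow K.
\]
This makes sense because the terms with $k\geq|s|$ vanish after composing with $\iota_s$.

Let $\zeta$ be $\eta_l$ or $\nu_l$. After composing with $\iota_\zeta$, the terms with $k>l$ vanish by the choice of $n_k$. Each of the others extends to a map $P\to K$, except that for $\zeta=\eta_l$ the $l$th term is $1-q_{n_l}$. Hence $p_*\xi_{\eta_l}=\xi$ and $p_*\xi_{\nu_l}=0$. So $p_*\vartheta$ and $\nabla^*\xi$ agree on $X^{(J_0)}$, and $g^*\xi=p_*u^*\vartheta=0$.
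\end{proof}

\section{Iterated sums}\label{sec-sums}

For a general $M$, the lifts of the components in Lemma~\ref{lemma-bb} cannot be added up directly. In this section we get around this when $M$ is continuous.

\subsection{Sum trees.}
A family of maps $g_j\colon M\to Y$ is \textbf{summable} if it is the family of components of a map $u\colon M\to Y^{(J)}$. Such a $u$ is unique, because $Y^{(J)}\to Y^J$ is a monomorphism. The \textbf{sum} of the family is $\nabla u$. If $N\ll M$, then all but finitely many $g_j$ vanish on $N$.

\begin{definition}
Let $\cT$ be a nonempty set of finite sequences that is closed under initial segments and has no infinite branch. Its maximal elements are its \textbf{leaves}. A \textbf{sum tree} for $g\colon M\to Y$ is a family of maps $(g_t\colon M\to Y)_{t\in\cT}$ with $g_\emptyset=g$, such that for each $t$ that is not a leaf, the $g_s$ indexed by the immediate successors $s$ of $t$ are summable with sum $g_t$. We then call $g$ an \textbf{iterated sum} of the maps $g_l$ at the leaves.
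\end{definition}

A sum tree can be composed with a fixed map on either side, and sum trees can be grafted onto its leaves. Induction from the leaves to the root gives two more facts. The image of $g$ lies in the sum of the images of the $g_l$. On any $N\ll M$, the map $g$ agrees with a finite sum of the $g_l$.

\begin{proposition}\label{prop-iterated}
Suppose that some object detects the extensions of $M$. Then every $g\colon M\to\varinjlim_IX_i$ is an iterated sum of maps each of which factors through some $X_i$.
\end{proposition}

\begin{proof}
We use induction on $|I|$, the finite case being trivial. If $I$ is infinite, write the target as the direct limit of a $\mu$-chain $(Y_\alpha)$ of direct limits over smaller directed subsets. By Lemmas~\ref{lemma-bb-exists} and~\ref{lemma-bb}, $g$ is the sum of a summable family of maps that lift to $\oplus Y_\alpha$. Each of these is in turn the sum of a summable family of maps that factor through the individual $Y_\alpha$. Apply the induction hypothesis to the resulting maps $M\to Y_\alpha$ and graft.
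\end{proof}

Call a map $f\colon M\to Y$ \textbf{compact} if for every $g\colon Y\to\varinjlim X_i$, the composite $gf$ factors through some $X_i$. Compact maps are closed under finite sums and under composition with arbitrary maps on either side. If $f$ is compact then $\im f\ll Y$.

\begin{corollary}\label{cor-identity}
If $M$ is continuous and some object detects its extensions, then $1_M$ is an iterated sum of compact maps.
\end{corollary}

\begin{proof}
Let $N\ll M$. By Proposition~\ref{prop-iterated}, any $g\colon M\to\varinjlim X_i$ agrees on $N$ with a finite sum of maps that factor through the $X_i$. So the inclusion $N\to M$ is compact. Now apply Proposition~\ref{prop-iterated} to the identity of the directed union $M=\bigcup_{N\ll M}N$.
\end{proof}

\subsection{From iterated sums to pure-projectivity.}

\begin{theorem}\label{them-collapse}
Let $M$ be an object of a Grothendieck category. If $1_M$ is an iterated sum of compact maps, then $M$ is pure-projective.
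\end{theorem}

\begin{proof}
Let $(g_t)_{t\in\cT}$ be a sum tree for $1_M$ with compact maps at its leaves. We use induction on $\theta=|\cT|+\aleph_0$. For a leaf $l$ put $N_l=\im g_l$. Then $N_l\ll M$ and $M=\sum_lN_l$. Moreover, for each $N\ll M$ some compact endomorphism of $M$ is the identity on $N$.

\smallskip\noindent(Step 1) Suppose $\theta=\aleph_0$. Write $M$ as an increasing union of subobjects $M_n\ll M$. Put $r_{-1}=0$, and choose compact endomorphisms $r_n$ such that $r_n$ is the identity on $M_n+\sum_{k<n}\im r_k$. The maps $d_n=r_n-r_{n-1}$ vanish on $M_k$ for $n>k$. So they are summable with sum $1_M$. Also $r_{n+1}d_n=d_n$. Given $g\colon M\to\varinjlim X_i$, compactness provides a lift $h_n\colon M\to\oplus X_i$ of $gr_{n+1}$. The composite of $(d_n)\colon M\to M^{(\omega)}$ and $(h_n)\colon M^{(\omega)}\to\oplus X_i$ is then a lift of $\sum gr_{n+1}d_n=g$.

\smallskip\noindent(Step 2) From now on $\theta$ is uncountable. By a leaf we always mean a leaf of $\cT$, unless we say otherwise. For a subtree $\cU\subseteq\cT$ put $A(\cU)=\sum N_l$, with $l$ running over the leaves that lie in $\cU$. Call $\cU$ \emph{closed} if $g_s$ vanishes on $A(\cU)$ whenever $s\notin\cU$ is an immediate successor of an element of $\cU$.

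Given $t$ and a leaf $l$, only finitely many immediate successors $s$ of $t$ have $g_s|_{N_l}\neq0$. Adding these repeatedly, we see that any subset $Z\subseteq\cT$ lies in a closed subtree with at most $|Z|+\aleph_0$ elements. Unions of chains of closed subtrees are closed. So $\cT$ is the union of a continuous chain $(\cU_\beta)_{\beta<\theta}$ of closed subtrees with $\cU_0=\{\emptyset\}$ and $|\cU_\beta|\leq|\beta|+\aleph_0<\theta$. The subobjects $A(\cU_\beta)$ form a continuous chain that starts at $0$ and has union $M$. It suffices to show that each inclusion $A(\cU_\beta)\subseteq A(\cU_{\beta+1})$ splits and has pure-projective cokernel, since $M$ is then the direct sum of these cokernels.

\smallskip\noindent(Step 3) Let $\cU$ be closed and put $A=A(\cU)$. If $t\in\cU$ is not a leaf, then $g_t|_A$ is the sum of the $g_s|_A$ over the immediate successors $s$ that lie in $\cU$. Induction from the leaves therefore shows the following.
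\begin{enumerate}
\item[(a)] $g_t(A)\subseteq A$ for all $t\in\cU$, and the induced endomorphisms of $A$ form a sum tree for $1_A$, indexed by $\cU$.
\item[(b)] Let $N$ be a finite sum of subobjects $N_l$ with $l\in\cU$. Then each $g_t$ with $t\in\cU$ agrees on $N$ with a finite sum of maps $g_l$ with $l\in\cU$. Taking $t=\emptyset$, we get a map $r_N\colon M\to A$ that is the identity on $N$.
\end{enumerate}
The sum tree in (a) has compact maps at its maximal elements. Indeed, if such an element is not a leaf of $\cT$ then its map is zero. If it is a leaf $l$, then its map is the composite of the inclusion $A\to M$, the compact map $g_l$, and $r_{N_l}\colon M\to A$.

\smallskip\noindent(Step 4) Put $\cU=\cU_\beta$, $\cU'=\cU_{\beta+1}$, $A=A(\cU)$, $A'=A(\cU')$ and $Q=A'/A$. Let $\partial\cU$ be the set of $s\in\cU'\setminus\cU$ whose immediate predecessor lies in $\cU$. For $t\in\cU$, the map $g_t$ preserves $A$ and $A'$. For $s\in\partial\cU$, the map $g_s$ kills $A$ and preserves $A'$. So all these maps induce endomorphisms of $Q$. By (a) for $\cU'$, these endomorphisms form a sum tree for $1_Q$ indexed by $\cU\cup\partial\cU$.

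At a maximal element that lies in $\cU$, the endomorphism is zero. At $s\in\partial\cU$ it factors as $Q\to A'\to Q$. There we graft the sum tree for $1_{A'}$ from Step~3, composed with these two maps. The result is a sum tree for $1_Q$ with compact maps at its own leaves and with at most $|\cU'|+\aleph_0<\theta$ elements. By induction $Q$ is pure-projective.

Finally, $Q=\varinjlim A'/N$, where $N$ runs over the subobjects in (b) for $\cU$. The endomorphism $1-r_N|_{A'}$ of $A'$ induces a map $A'/N\to A'$ that lifts the projection $A'/N\to Q$. Since $1_Q$ lifts to $\oplus_NA'/N$, it lifts to $A'$. So $A\subseteq A'$ splits.
\end{proof}

\subsection{Proofs of the main theorems.}\label{subsec-proofs}

\begin{proof}[Proof of Theorem~\ref{them-3}]
If $M$ is countably presented, use Proposition~\ref{prop-countable}. If $M$ is continuous, use Corollary~\ref{cor-identity} and Theorem~\ref{them-collapse}.
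\end{proof}

\begin{proof}[Proof of Theorem~\ref{them-2}]
By Theorem~\ref{them-1}, condition (1) implies (4), (5) and (6).

Assume (4), and factor $S^0(A)\to0$ as a cofibration $S^0(A)\to Y$ followed by a trivial fibration. Lifting against $D^0(B)\to D^0(B')$, for $G$-monomorphisms $B\to B'$, shows that $Y_0$ is $G$-injective. So (5) holds.

Each of (5) and (6) provides effacements, the latter by Lemma~\ref{lemma-effacement}. So each implies (7), by Proposition~\ref{prop-detect}. The hypothesis on the $G_i$ has not been used so far.

Assume (7). An object that detects the extensions of $G$ also detects those of each summand $G_i$. By Theorem~\ref{them-3} every $G_i$ is pure-projective, and (1) follows. For the last sentence of the theorem it remains to prove (5)$\Rightarrow$(1) under constructibility. This is Theorem~\ref{them-L} below.
\end{proof}

\appendix

\section{Arbitrary generators in the constructible universe}\label{appendix}

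We use the following consequences of the axiom of constructibility; see \cite{jensen} or \cite[Chapter~VI]{eklof-mekler}. The generalized continuum hypothesis holds. If $\mu<\rho$ are regular and $\chi=\rho^+$, then there is a stationary set $S\subseteq\chi$ of ordinals of cofinality $\mu$ such that $\diamondsuit_S$ holds and $S$ does not reflect. The latter means that every limit ordinal $\beta<\chi$ has a closed unbounded subset disjoint from $S$. The next lemma is standard.

\begin{lemma}\label{lemma-tails}
For each $\delta\in S$ let $R_\delta$ be a cofinal subset of $\delta$ whose proper initial segments have fewer than $\mu$ elements. Then for each $\beta<\chi$, the sets $R_\delta$ with $\delta\in S\cap\beta$ have pairwise disjoint nonempty final segments.
\end{lemma}

\begin{proof}
We use induction on $\beta$. To pass from $\delta\in S$ to $\delta+1$, note that $R_\delta$ is bounded in every smaller element of $S$. So the earlier final segments can be shrunk to avoid $R_\delta$. If $\beta$ is a limit, take a closed unbounded $C\subseteq\beta$ that contains $0$ and is disjoint from $S$. Each $\delta\in S\cap\beta$ lies strictly between two consecutive points $c<c'$ of $C$. Use the final segment chosen at stage $c'$, and cut it off at $c$.
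\end{proof}

\begin{theorem}\label{them-L}
Assume the axiom of constructibility. If $G$ is a generator of a Grothendieck category and there are enough $G$-injectives, then $G$ is pure-projective.
\end{theorem}

\begin{proof}
Let $A_i\to B_i$ be a family of $G$-monomorphisms. A $G$-monomorphism from $\oplus A_i$ to a $G$-injective object extends to $\oplus B_i$, so $\oplus A_i\to\oplus B_i$ is a $G$-monomorphism. By Lemma~\ref{lemma-chains} it now suffices to show that $K\subseteq_GP$ for every $\mu$-chain. We do this by induction on $\mu$, in the notation of Subsection~\ref{subsec-tree}.

Let $\alpha<\mu$ be a limit ordinal. Applying the induction hypothesis to a cofinal subchain, we see that $\oplus_{\beta<\alpha}X_\beta\to\varinjlim_{\beta<\alpha}X_\beta$ is a $G$-epimorphism. Its kernel is $\bigcup_{\beta<\alpha}K_\beta$. So this union is a $G$-subobject of $P$, and hence of $K_\alpha$. For successor ordinals $\alpha$ the union is a summand of $K_\alpha$. Thus
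\begin{equation}\label{eq-extend}
\textstyle\bigcup_{\beta<\alpha}K_\beta\subseteq_GK_\alpha\qquad\text{for all }\alpha<\mu.\tag{$*$}
\end{equation}

\smallskip\noindent(Step 1) By Proposition~\ref{prop-detect}, some $E$ detects the extensions of $G$. Put $Z=\bigcup_{\alpha<\mu}\Hom(K_\alpha,E)$, and choose a regular $\rho$ larger than $\lambda$, $\mu$ and $|Z|^\mu$. Take $\chi=\rho^+$ and $S$ as above, with $\min S>\rho$. Since $\rho^{<\mu}=\rho$, the usual coding of $\diamondsuit_S$ gives functions $F_\delta\colon\delta^{<\mu}\to Z$, for $\delta\in S$, such that every function $\chi^{<\mu}\to Z$ restricts to some $F_\delta$.

There are at least $\rho$ increasing cofinal sequences $\mu\to\delta$. So two distinct ones, $\eta_\delta$ and $\nu_\delta$, satisfy $F_\delta(\eta_\delta|\alpha)=F_\delta(\nu_\delta|\alpha)$ for all $\alpha<\mu$. Considering the function $s\mapsto\phi\iota_s$ attached to a map $\phi\colon D\to E$, we see that $(\eta_\delta,\nu_\delta)_{\delta\in S}$ is a black box for $E$. Let $\vartheta$ be its class.

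\smallskip\noindent(Step 2) Given $g\colon G\to X$, write $g=\nabla u$ as in Lemma~\ref{lemma-bb}. Since $G$ is $\lambda$-presentable, $u$ factors through $X^{(S\cap\beta)}$ for some $\beta<\chi$. Let $\mathcal B$ be the set of branches $\eta_\delta,\nu_\delta$ with $\delta\in S\cap\beta$. Apply Lemma~\ref{lemma-tails}, taking for $R_\delta$ the union of the ranges of $\eta_\delta$ and $\nu_\delta$. For $\zeta\in\{\eta_\delta,\nu_\delta\}$ choose $\gamma_\zeta\geq d(\eta_\delta,\nu_\delta)$ such that $\zeta(\gamma_\zeta)$ lies in the chosen final segment of $R_\delta$. Then the sets of nodes $\{\zeta|\alpha:\alpha>\gamma_\zeta\}$, for $\zeta\in\mathcal B$, are pairwise disjoint.

Choose a $G$-monomorphism $c\colon K\to U$ with $U$ $G$-injective. Put $c_\zeta=c$ if $\zeta$ is some $\eta_\delta$, and $c_\zeta=0$ if $\zeta$ is some $\nu_\delta$. We define compatible maps $w_s\colon K_{|s|}\to U$ by recursion on $|s|$. If $s=\zeta|\alpha$ with $\zeta\in\mathcal B$ and $\alpha>\gamma=\gamma_\zeta$, put
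\[
w_s=\bigl(w_{\zeta|\gamma}\,q_\gamma+c_\zeta(1-q_\gamma)\bigr)\big|_{K_\alpha}.
\]
For any other node, use \eqref{eq-extend} to choose a common extension of the maps already attached to its proper initial segments.

These maps define $w\colon D\to U$, and $w\iota_\zeta-c_\zeta$ extends to $P$ for every $\zeta\in\mathcal B$. So $w_*\vartheta$ and $\nabla^*c_*\xi$ agree on $X^{(S\cap\beta)}$. Hence $c_*g^*\xi=w_*u^*\vartheta=0$. Since $c$ is a $G$-monomorphism, $g^*\xi=0$, and $g$ lifts to $P$.
\end{proof}

\end{document}
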